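\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Curvature decay of doubly-periodic instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfend}{\hfill $\Box$ \medskip}
\newcommand{\cpx}{\mathbb{C}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}^1}
\newcommand{\dual}{\hat{T}}
\newcommand{\lat}{\hat{\Lambda}}
\newcommand{\del}{\overline{\partial}}
\newcommand{\zb}{\bar z}
\newcommand{\wb}{\bar w}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact order of decay of the curvature of every
finite-energy $U(n)$ instanton on $T^2\times\real^2$, and in particular
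of those produced by the Nahm transform. We also find the best constant
$c$ for which $\limsup r|F_A|<c$ on the end of $T^2\times\real^2$ forces
an instanton to have finite energy.
\end{abstract}

\section{Introduction}

A doubly-periodic instanton is a unitary anti-self-dual connection $A$ on
$T\times\cpx$, where $T$ is a flat 2-torus. The behaviour of its
curvature at infinity controls both the Nahm transform and the passage to
holomorphic bundles over $T\times\proj$. Writing $w$ for the coordinate
on $\cpx$ and $r=|w|$, the following is known.

\begin{itemize}
\item Jardim \cite[Theorem 3]{J1} proved that the Nahm transform of
certain Higgs pairs with simple poles on the dual torus is an $SU(2)$
instanton with $|F_A|=O(r^{-2})$. He asked whether finite energy always
gives this decay, and which conditions make the bundle extend to
$T\times\proj$.

\item Biquard and Jardim \cite{BJ} showed that $SU(2)$ instantons with
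quadratic decay do extend, and are asymptotic to explicit models.

\item Mochizuki \cite{M1} treated finite energy in any rank. He extended
the Nahm transform to wild harmonic bundles, proved extensibility, and
showed that $|F_A|=O(r^{-1-\rho})$ for some $\rho>0$. He also gave
examples of rank $n$ near infinity with $|F_A|\asymp r^{-1-1/n}$, so that
quadratic decay can fail.

\item The periodic monopoles of Cherkis and Kapustin \cite{CK,Fo} pull
back to instantons of infinite energy, with curvature of order $r^{-1}$.
\end{itemize}

Our first aim is to replace these upper bounds by exact orders. We prove
(Theorem \ref{decay}) that a non-flat $U(n)$ instanton of finite energy
satisfies one of
$$ |F_A|\sim\frac{c}{r^{1+\rho}},\qquad
   |F_A|\sim\frac{c}{r^2\log r},\qquad
   \max_{|w|=r}|F_A|\asymp\frac{e^{-2|\lambda|r}}{\sqrt r}. $$
Here $c>0$, and $\rho$ is either a fraction in $(0,1]$ with denominator
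at most $n$, or a real number greater than $1$. The number $\lambda\neq0$
is a difference of lifted asymptotic states. For $n\geq2$, every rate of
the first two kinds occurs on $T\times\cpx$. In particular
$|F_A|=O(r^{-1-1/n})$, and this is optimal. For the instantons of
\cite{J1} we get $r^2|F_A|\to4|\epsilon|$, where $\pm\epsilon$ are the
nonzero eigenvalues of the residues of the Higgs field. In that case the
leading term can also be read from the models of \cite{BJ}; we obtain
the formula for poles of any order $p\geq1$.

Our second aim is to remove the assumption of finite energy. We prove
(Theorem \ref{gap}) that if $|F_A|=O(r^{-1})$, then the energy grows like
a quantised multiple of $\log r$, and is finite when that multiple is
zero. For $SU(2)$, with $\ell$ the length of a shortest nonzero vector of
the dual lattice, it follows that
$$ \limsup_{r\to\infty}r|F_A|<\frac{2\ell}{\pi}
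   \quad\Longrightarrow\quad |F_A|=O(r^{-3/2}). $$
We find the corresponding constant for every $U(n)$ and $SU(n)$, and it
is sharp for instantons defined near infinity. This gives the
extensibility conjectured in \cite{J1} under the weakest possible
pointwise bound.

Section \ref{spec} establishes a formula comparing the energy density
with the area of the spectral curve. Section \ref{fin} combines it with
Mochizuki's structure theorem to find the rates of decay, and applies the
result to the Nahm transform. Section \ref{slow} treats curvature of
order $r^{-1}$, and the last section lists what remains open.


\section{Spectral curves and energy} \label{spec}

Let $T=\cpx/\Lambda$, with coordinate $z$ and area $|T|$, and give
$T\times\cpx$ the metric $|dz|^2+|dw|^2$. We write
$T_w=T\times\{w\}$, $X_R=T\times\{r>R\}$ and $\log w=\zeta=t+i\theta$.
The mean of a function $u$ over $T_w$ is denoted by $\langle u\rangle$.

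Let $L_\xi$ be the trivial line bundle on $T$ with the flat connection
$d+\xi\,d\zb-\bar\xi\,dz$. Its isomorphism class is the image of $\xi$ in
$\dual=\cpx/\lat$, where
$$ \lat=\{\gamma\in\cpx\ |\ {\rm Im}(\gamma\bar\Lambda)\subset\pi\zed\}. $$

Let $A$ be a unitary connection on a bundle $E$ of rank $n$, with
curvature $F=F_A$ and components $F_{ab}=[\nabla_a,\nabla_b]$. It is an
instanton if $F_{\zb\wb}=0$ and $F_{z\zb}+F_{w\wb}=0$. We use the norm
$|X|^2=\tr X^*X$ on endomorphisms and $|F|^2=\sum_{i<j}|F_{ij}|^2$ in
real coordinates. For an instanton,
\begin{equation} \label{norm}
|F|^2=8\big(|F_{z\zb}|^2+|F_{w\zb}|^2\big).
\end{equation}
We set
$$ e_A(w)=\tfrac18\langle|F|^2\rangle,\qquad
   \eta(w)=\max_{T_w}|F_{z\zb}|. $$

The curvature of an instanton satisfies the Bochner equation
$\nabla^*\nabla F=F*F$, whose right side is bilinear in $F$. We recall
the resulting interior estimate (see \cite{DK}). If $|F|\leq Kl^{-2}$ on
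a ball $B\subset\real^4$ of radius $l$, then at its centre
\begin{equation} \label{int}
|\nabla^kF|\leq C_{K,k}\,l^{-2-k}\,\|F\|_{L^2(B)}.
\end{equation}
We apply this on the universal cover, so $l$ may be much larger than $T$.

The following description of the holomorphic bundle is standard; compare
\cite{M1}.

\begin{lem} \label{frame}
Let $A$ be an instanton on $T\times U$, $U\subset\cpx$ open, with
$\eta\leq\eta_0$, where $\eta_0>0$ is a small constant depending on $T$
and $n$. Then each $E_w=E|_{T_w}$ is semistable of degree $0$. Locally
over $U$ there is a frame of $E$ in which
$\nabla_{\wb}=\partial_{\wb}$ and $\nabla_{\zb}=\partial_{\zb}+g(w)$,
with $g$ holomorphic.
\end{lem}

\pf A holomorphic subbundle $S\subset E_w$, with orthogonal projection
$P$ and second fundamental form $\beta_S\,d\zb$, satisfies
\begin{equation} \label{cw}
\pi\deg S=\int_T\big(\tr(PF_{z\zb})-|\beta_S|^2\big).
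\end{equation}
Degrees are integers, so the first claim follows.

Fix $w_0$. By Atiyah's classification \cite{At}, $E_{w_0}$ has a frame in
which $\nabla_{\zb}=\partial_{\zb}+g_0$ with $g_0$ constant. We may
assume that no two eigenvalues of $g_0$ differ by a nonzero element of
$\lat$. Solving the $\del$-equation in $w$ on a small disc, extend this
to a frame with $\nabla_{\wb}=\partial_{\wb}$. Then $\nabla_{\zb}$ is a
holomorphic family of operators on $L^2(T,\cpx^n)$, with spectrum
${\rm spec}(g_0)+\lat$ at $w_0$. The Riesz projection around
${\rm spec}(g_0)$ is holomorphic in $w$, and at $w_0$ its image consists
of the constant sections. A holomorphic basis of the image is therefore a
frame of $E$ near $T_{w_0}$, and it has the required form.
\pfend

The eigenvalues $\xi_1(w),\dots,\xi_n(w)$ of $g$, taken modulo $\lat$ and
with multiplicity, form the {\em spectral curve}
$\Sigma\subset\dual\times U$. Put
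$$ \sigma(w)=\sum_j|\xi_j'(w)|^2. $$
This is the density, over $U$, of the area form of $\dual$ restricted to
$\Sigma$.

\begin{prop} \label{energy}
In the situation of Lemma \ref{frame}, there is a continuous function $N$
on $U$ such that, in the sense of distributions,
$$ e_A=\sigma+\partial_w\partial_{\wb}N,\qquad 0\leq N\leq C\eta. $$
The constant $C$ depends only on $T$ and $n$.
\end{prop}

The function $N$ is a normalisation of Donaldson's functional \cite{D} on
the fibres, and the identity comes from the Bott--Chern formula
\cite{BC}. Related comparisons of energy and area appear in \cite{Ni,M1}.

\medskip
\pf Choose a holomorphic flag $0=E_0\subset\dots\subset E_n=E_w$ with
$E_i/E_{i-1}\simeq L_{\xi_i}$. The induced metric on this quotient is
$e^{2u_i}$ times the flat one. In the orthogonal splitting of the flag
$\nabla_{\zb}$ is upper triangular; let $\beta$ be its strictly upper
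triangular part. Define
$$ N=\Big\langle|\beta|^2+2\sum_i|\partial_{\zb}u_i|^2\Big\rangle. $$

{\em The identity.} Suppose that $g$ is triangular, so that the flag
varies holomorphically with $w$. For the Chern connection of an arbitrary
hermitian metric we have
$$ \tr F\wedge F=-2q\,dz\wedge d\zb\wedge dw\wedge d\wb,\qquad
   q=|F_{w\zb}|^2-\tr(F_{z\zb}F_{w\wb}). $$
We claim that
\begin{equation} \label{bc}
\langle q\rangle=\sigma+\partial_w\partial_{\wb}N.
\end{equation}
In rank one, $F_{w\zb}=\xi'-2u_{w\zb}$, $F_{z\zb}=-2u_{z\zb}$ and
$F_{w\wb}=-2u_{w\wb}$. Integration by parts on $T$ gives
$$ \langle q\rangle
 =|\xi'|^2+4\langle|u_{w\zb}|^2-u_{z\zb}u_{w\wb}\rangle
 =|\xi'|^2+2\partial_w\partial_{\wb}\langle|u_{\zb}|^2\rangle. $$
In higher rank write $\nabla=\nabla^0+a$, where $\nabla^0$ is the Chern
connection of $E_{n-1}\oplus E/E_{n-1}$ and $a=B-B^*$, with $B$ of type
$(0,1)$ and $\del B=0$. Put $\omega=\tr(B^*\wedge B)$. Terms of odd
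degree in $a$ are traceless, so the Chern--Simons formula gives
$$ \tr F\wedge F-\tr F^0\wedge F^0=d\,\tr(a\wedge d_{\nabla^0}a)
   =d(\partial\omega-\del\omega)=-2\partial\del\omega. $$
Hence $\langle q\rangle=\langle q^0\rangle+
\partial_w\partial_{\wb}\langle|B_{\zb}|^2\rangle$, and (\ref{bc})
follows by induction. For an instanton, $\langle q\rangle=e_A$ by
(\ref{norm}).

{\em Independence of the flag.} Let $N$ and $N'$ come from two flags on
one fibre. Apply (\ref{bc}) to the constant family over $\cpx$, with a
metric equal to $h$ near $0$ and to $h'$ near $1$. Then $N-N'$ is
harmonic and constant near $0$, hence constant. So $N-N'$ does not depend
on the metric. Both $N$ and $N'$ have infimum $0$ over all metrics, as
one sees by taking flat metrics on the quotients and rescaling them.
Therefore $N=N'$.

{\em The bound.} By (\ref{cw}),
$\langle|\beta|^2\rangle\leq\sum_i\langle|\beta_{E_i}|^2\rangle\leq C\eta$.
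Next, $u_1+\dots+u_i=\log|s|$, where $s$ is a holomorphic section of
$\Lambda^iE_w\otimes L_{-\xi_1-\dots-\xi_i}$ spanning the twist of
$\det E_i$. Normalise $\langle|s|^2\rangle=1$. Every section $v$ of this
bundle satisfies
$$ \|\nabla_zv\|^2\leq\|\nabla_{\zb}v\|^2+C\eta\|v\|^2. $$
Taking $v=s$ gives $\|\nabla_zs\|^2\leq C\eta$. Taking $v=\nabla_zs$, for
which $\nabla_{\zb}v=-F_{z\zb}s$, gives $\|\nabla v\|^2\leq C\eta^2$.
The Kato and Sobolev inequalities now yield
$\|d|s|\|_{L^4}\leq C\eta^{1/2}$. By Morrey's inequality $|s|\geq1/2$ if
$\eta_0$ is small. Thus $\langle|d\log|s||^2\rangle\leq C\eta$, and
$N\leq C\eta$.

Finally, outside a discrete subset of $U$ the eigenvalues of $g$ are
locally holomorphic, and $g$ can be triangularised holomorphically. Near
a point of that subset, $N+\sum|\xi_j|^2$ is bounded and solves
$\partial_w\partial_{\wb}u=e_A$ on a punctured disc, so it extends
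smoothly. Since $\sum|\xi_j|^2$ is continuous and
$\partial_w\partial_{\wb}\sum|\xi_j|^2=\sigma$ as distributions, the
proposition follows.
\pfend


\section{Decay of finite-energy instantons} \label{fin}

Let $A$ be an instanton of finite energy on $X_R$. We increase $R$
whenever necessary, and use the following results of Mochizuki
\cite[\S1.1]{M1}.

\begin{itemize}
\item[(M1)] The curvature tends to zero, and
$|F_{z\zb}|=O(r^{-2}t^{-2})$. Recall that $t=\log r$.

\item[(M2)] The spectral curve extends analytically over $w=\infty$. Its
points at infinity are the {\em asymptotic states}; we fix one lift
$\alpha\in\cpx$ of each.

\item[(M3)] There is a holomorphic bundle $V=\bigoplus V_\alpha$ over
$\{r>R\}$, with a holomorphic endomorphism $g=\bigoplus g_\alpha$, such
that the eigenvalues of $g_\alpha$ tend to $\alpha$. The bundle $E$ is
identified with the pull-back of $V$, and $\del_A=\del_V+g\,d\zb$. There
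is a metric $h$ on $V$, making the $V_\alpha$ orthogonal, whose pull-back
differs from the metric of $E$ by $O(e^{-cr})$, together with its first
two derivatives, for some $c>0$.
\end{itemize}

By (M2), the branches of $\Sigma$ have Puiseux expansions
$$ \xi_j(w)=\alpha_j+a_jw^{-\rho_j}+\dots,\qquad a_j\neq0, $$
where $\rho_j$ is a positive rational with denominator at most $n$. For a
constant branch we set $\rho_j=\infty$. Let
$$ \rho_0=\min_j\rho_j,\qquad f=\bigoplus_\alpha(g_\alpha-\alpha). $$
If $F^V$ is the curvature of $h$, then (M3) gives, up to errors
$O(e^{-cr})$,
\begin{equation} \label{red}
F_{w\zb}=\nabla_wf,\qquad F_{z\zb}=[f,f^*],\qquad
F^V_{w\wb}=-[f,f^*].
\end{equation}

\begin{thm} \label{decay}
Let $A$ be a non-flat $U(n)$ instanton of finite energy on $X_R$. Then
exactly one of the following holds as $r\to\infty$, the limits being
uniform in $z$ and $\theta$.
\begin{itemize}
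\item[(a)] $\rho_0\leq1$, and
$$ r^{1+\rho_0}|F_A|\longrightarrow
   \rho_0\Big(8\sum_{\rho_j=\rho_0}|a_j|^2\Big)^{1/2}. $$
\item[(b)] $\rho_0>1$, and there is a partition $n=\sum m_i$, with some
$m_i>1$, such that
$$ r^2\log r\,|F_A|\longrightarrow
   \Big(\frac13\sum_im_i(m_i^2-1)\Big)^{1/2}. $$
\item[(c)] $r^{1+\rho}|F_A|$ has a finite positive limit, for some real
$\rho$ with $1<\rho\leq\rho_0$.
\item[(d)] $f\equiv0$, and for some $i,j$ and some nonzero
$\lambda\in\alpha_i-\alpha_j+\lat$,
$$ \max_{|w|=r}|F_A|\asymp r^{-1/2}e^{-2|\lambda|r}. $$
\end{itemize}
In particular, $|F_A|=O(r^{-1-1/n})$.
\end{thm}

The next three subsections prove the theorem. They treat, in turn, the
case $\rho_0\leq1$, the case $\rho_0>1$ with $f\not\equiv0$, and the case
$f\equiv0$.

\subsection{Curvature determined by the spectral curve}

Assume $\rho_0\leq1$. Put $M=r^{-1-\rho_0}$ and
$\mu(w)=\max_{T_w}|F|$. Then
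$$ \sigma\sim\rho_0^2\sum_{\rho_j=\rho_0}|a_j|^2\,M^2, $$
and $N=o(M)$ by (M1) and Proposition \ref{energy}. Fix a smooth function
$\chi\geq0$ of integral one supported in the unit disc, and let
$\chi_l=l^{-2}\chi(\cdot/l)$. Proposition \ref{energy} gives
\begin{equation} \label{avg}
|\chi_l*e_A-\chi_l*\sigma|(w)\leq Cl^{-2}\sup_{|w'-w|\leq l}N(w').
\end{equation}

We first show that $\mu=O(M)$. Take $w_0$ large. Since $r^{-2}\leq M$, we
may suppose that $\mu(w_0)\geq16|w_0|^{-2}$. Let
$d(w)=|w_0|/2-|w-w_0|$, and let $w_1$ maximise $d^2\mu$ on the disc
$\{d\geq0\}$. Then $\mu_1=\mu(w_1)\geq\mu(w_0)$ and
$d(w_1)\geq2\mu_1^{-1/2}$. Hence $\mu\leq4\mu_1$ on the disc of radius
$\mu_1^{-1/2}$ about $w_1$. By (\ref{int}),
$|\nabla F|\leq C\mu_1^{3/2}$ over the disc of half that radius.

As $\mu_1$ is small, it follows that $|F|\geq\mu_1/2$ on
$T\times\{|w-w_1|\leq l\}$, where $l=c\mu_1^{-1/2}$ and $c>0$ is fixed.
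Now (\ref{avg}) yields
$$ \mu_1^2\leq C\big(M(w_0)^2+\mu_1M(w_0)\big), $$
so that $\mu(w_0)\leq\mu_1\leq CM(w_0)$.

Applying (\ref{int}) on balls of radius $\frac12M^{-1/2}\leq r/2$, we now
get $|\nabla F|=O(M^{3/2})$. Fix a small $\delta>0$ and take
$l=\delta M^{-1/2}\leq\delta r$. Both $|F|^2$ and $\sigma$ vary by at
most $(C\delta+o(1))M^2$ on $T\times\{|w'-w|\leq l\}$, while the right
side of (\ref{avg}) is $o(M^2)$. Therefore
$$ \limsup_{r\to\infty}M^{-2}\big||F|^2-8\sigma\big|\leq C\delta. $$
Letting $\delta\to0$ proves (a).

\subsection{Nilpotent leading term}

Assume $\rho_0>1$ and $f\not\equiv0$. We compare $h$ with a model metric,
following Simpson's method \cite{S1,S2}. Below, $\delta$ denotes a
positive constant which may decrease from line to line.

Put $\phi=wf$. For a metric $h'$ on $V$, define
$K(h')=F_{\zeta\bar\zeta}(h')+[\phi,\phi^{*}]$, with the adjoint taken
in $h'$. By (\ref{red}), $K(h)=O(e^{-\delta t})$. By (\ref{red}) and
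(M1), both $[\phi,\phi^*]$ and $F^V_{\zeta\bar\zeta}$ are $O(t^{-2})$.

In an orthonormal basis triangularising $\phi$, the strictly upper
triangular part has squared norm at most $C|[\phi,\phi^*]|$. This follows
by taking the trace of $[\phi,\phi^*]$ over each step of the flag. The
eigenvalues of $\phi$ are $O(e^{-\delta t})$, so
\begin{equation} \label{phi}
|\phi|_h=O(1/t).
\end{equation}

\paragraph{The model metric.}
We use the weak norm estimate for bundles with
$F_{\zeta\bar\zeta}=O(t^{-2})$, due to Simpson and Mochizuki; see
\cite[Theorems 1.3 and 1.13]{FFO}. It provides a holomorphic frame
$v_1,\dots,v_n$ of $V$ near infinity, numbers $d_i\in(-1,0]$ and a
constant $k$ such that
$$ t^{-k}h_1\leq h\leq t^kh_1. $$
Here $h_1$ is the metric in which the frame is orthogonal and
$|v_i|=r^{d_i}$.

The entries of $f$ in this frame have polynomial growth, so they are
meromorphic at infinity. Hence $|f|_{h_1}\asymp r^{-\rho}$ for a real
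number $\rho$. We have $\rho\geq1$ by (\ref{phi}), and $\rho\leq\rho_0$
because the norm bounds the eigenvalues.

If $\rho>1$, let $h_0=h_1$.

If $\rho=1$, then $\phi=\phi_0+O(e^{-\delta t})$ with respect to $h_1$.
Since $|d_i-d_j|<1$, the leading term $\phi_0\neq0$ is a constant matrix
which only connects vectors with equal $d_i$. It is nilpotent, because
the eigenvalues of $\phi$ tend to zero. Make a constant change of frame
among vectors with equal $d_i$ to put $\phi_0$ in Jordan form, with
blocks of sizes $m_i$. On a block $v_1\mapsto\dots\mapsto v_m\mapsto0$
with weight $d$, define $h_0$ by making the frame orthogonal and setting
$$ |v_j|^2=c_j\,r^{2d}\,t^{m+1-2j},\qquad
   c_{j+1}/c_j=j(m-j)/4. $$
On $v_j$, the curvature $F_{\zeta\bar\zeta}(h_0)$ equals
$(m+1-2j)/4t^2$, and $[\phi_0,\phi_0^*]$ equals its negative. Moreover
\begin{equation} \label{c0}
t^2|\phi|^2_{h_0}=c_0+O(e^{-\delta t}),\qquad
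c_0=\frac1{24}\sum_im_i(m_i^2-1).
\end{equation}

In both cases $K(h_0)=O(e^{-\delta t})$, and $h_0$ is comparable with $h$
up to powers of $t$.

\paragraph{Comparison with the model.}
Write $h=h_0(s\,\cdot,\cdot)$. With norms taken in $h_0$, the usual
identity \cite[Lemma 3.1]{S1} reads
\begin{equation} \label{simp}
\partial_\zeta\partial_{\bar\zeta}\tr s=
|(\nabla_{\bar\zeta}s)s^{-1/2}|^2+|[s,\phi]s^{-1/2}|^2
-\tr\big(s(K(h)-K(h_0))\big).
\end{equation}
By Cauchy--Schwarz, $\log\tr s+Ce^{-\delta t}$ is subharmonic on the
half-cylinder. It is $O(\log t)$, so it is bounded above by the maximum
principle. The same holds for $s^{-1}$, and so $h$ and $h_0$ are mutually
bounded.

Now (\ref{simp}) shows that the mean over $\theta$ of
$\tr s+Ce^{-\delta t}$ is a bounded convex function $y(t)$. Any such
function has $\int ty''\,dt<\infty$. Consequently
\begin{equation} \label{sint}
\iint t\,|[s,\phi]|^2\,dt\,d\theta<\infty.
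\end{equation}

On the universal cover of the half-cylinder, $\psi=e^{\rho\zeta}f$ is a
holomorphic section of $\End V$. We have $|\psi|_h\asymp1$ if $\rho>1$,
and $|\psi|_h\asymp1/t$ if $\rho=1$. A disc of radius $t/2$, rescaled to
unit size, carries bounded curvature. The interior estimate for
holomorphic sections therefore gives
\begin{equation} \label{grad}
|\nabla_\zeta\psi|\leq C|\psi|/t.
\end{equation}
Thus $\nabla_\zeta f=-\rho f+O(|f|/t)$. Also
$|[f,f^*]|=O(|f|/rt)$ by (\ref{phi}). From (\ref{norm}) and (\ref{red})
we conclude that
\begin{equation} \label{Fpsi}
|F|\sim\sqrt8\,\rho\,r^{-1-\rho}\,|\psi|_h .
\end{equation}

Suppose $\rho>1$. Then $F^V_{\zeta\bar\zeta}=O(e^{-\delta t})$, so
$\log|\psi|_h+Ce^{-\delta t}$ is bounded and subharmonic. Its mean over
$\theta$ is bounded and convex, hence converges. Its oscillation in
$\theta$ tends to zero by (\ref{grad}). So $|\psi|_h$ has a positive
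limit, and (c) holds.

Suppose $\rho=1$, so that $\psi=\phi$, and let $Y=t^2|\phi|_h^2-c_0$.
Since
$$ |\phi|_h^2-|\phi|_{h_0}^2=\tr([s,\phi]s^{-1}\phi^*), $$
equation (\ref{c0}) gives $|Y|\leq Ct|[s,\phi]|+Ce^{-\delta t}$. Hence
$\iint t^{-1}Y^2\,dt\,d\theta<\infty$ by (\ref{sint}). By (\ref{grad}) we
also have $|dY|\leq C/t$. If $|Y|\geq\varepsilon$ at a point with $t=t_1$
large, then $|Y|\geq\varepsilon/2$ on the whole band
$t_1\leq t\leq(1+c\varepsilon)t_1$, and this band contributes a fixed
amount to the integral. So $Y\to0$, and (b) follows from (\ref{Fpsi}).

\subsection{Exponential decay}

Assume $f\equiv0$. By (\ref{red}) and (\ref{int}), $F$ and its covariant
derivatives decay exponentially. In a radial gauge, $A$ therefore
converges to a flat connection $\Gamma$ on $T\times S^1$. For some
$c\in(0,1]$, the difference $A-\Gamma$ and its first derivatives are
$O(e^{-cr})$. The spectral points of $\Gamma|_T$ are the $\alpha_j$.

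Let $\Delta=-\nabla_\Gamma^*\nabla_\Gamma$ on $X_R$, and regard the
Cartesian components of $F$ as sections of $\End E$. The Bochner equation
gives
\begin{equation} \label{pert}
|\Delta F|\leq Ce^{-cr}(|F|+|\nabla F|).
\end{equation}
Since $\Gamma$ is a sum of flat line bundles, sections of $\End E$ have a
Fourier expansion on $T\times S^1$. On each mode, $\Delta$ acts as
$$ \partial_r^2+r^{-1}\partial_r-\nu^2r^{-2}-m^2, $$
where $\nu\in\real$ and $m=2|\lambda|$ with
$\lambda\in\alpha_i-\alpha_j+\lat$. The values of $m$ form a discrete
set.

We identify the rate of decay by a Carleman estimate, in the manner of
Froese and Herbst \cite{FH}. Let $y$ be a mode vanishing for
$r\leq\max(R,2/\tau)$, with $e^{\tau r}y\in H^2$. Put
$v=r^{1/2}e^{\tau r}y$. Then $r^{1/2}e^{\tau r}\Delta y=Sv-2\tau v'$,
where
$$ S=\partial_r^2+\tau^2-m^2-(\nu^2-\tfrac14)r^{-2}. $$
Integrating by parts and using Hardy's inequality,
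\begin{align*}
\int|Sv-2\tau v'|^2dr
&=\int\Big(|Sv|^2+4\tau^2|v'|^2+\tau(4\nu^2-1)\frac{|v|^2}{r^3}\Big)dr\\
&\geq\frac{\tau^2}{2}\int\frac{|v|^2}{r^2}\,dr.
\end{align*}
Thus, in $L^2(X_R)$ and uniformly over all modes,
\begin{equation} \label{carl}
\tau\|r^{-1}e^{\tau r}y\|\leq\sqrt2\,\|e^{\tau r}\Delta y\|.
\end{equation}

Let $\tau_*=\sup\{\tau\ |\ e^{\tau r}F\in L^2\}$, which is positive. By
(\ref{int}), all derivatives of $F$ are $O(e^{-\tau r})$ for every
$\tau<\tau_*$.

Suppose first that $\tau_*=\infty$. Apply (\ref{carl}) to $\chi F$, where
$\chi(r)$ rises from $0$ to $1$ on $[R_1+1,R_1+2]$. For $\tau\geq1$,
Caccioppoli's inequality for the Bochner equation gives
$$ \|e^{(\tau-c)r}\nabla F\|_{r>R_1+1}\leq
   C\tau\|e^{(\tau-c)r}F\|_{r>R_1}. $$
Together with (\ref{pert}), this yields
$$ \|r^{-1}e^{\tau r}F\|_{r>R_1+2}\leq
   C\|e^{(\tau-c)r}F\|_{r>R_1+2}+C'e^{\tau(R_1+2)}, $$
with $C$ independent of $R_1$ and $\tau$, and $C'$ independent of $\tau$.
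Choose $R_1$ so that $Cre^{-cr}\leq\frac12$ for $r>R_1$. Absorbing the
first term and letting $\tau\to\infty$, we get $F=0$ for $r>R_1+2$.
Instantons are real analytic in suitable local gauges, so $A$ is flat,
contrary to hypothesis.

Hence $\tau_*<\infty$. Choose $\tau_*<\tau_1<\tau_2<\tau_*+c$ with no
value of $m$ in $(\tau_*,\tau_2]$. By (\ref{pert}),
$\Delta F=O(e^{-\tau_2r})$. So each mode $y$ of $F$ solves an
inhomogeneous Bessel equation (an Euler equation if $m=0$), and variation
of constants gives
$$ y=b\,K_\nu(\tau_*r)+O(e^{-\tau r})\qquad\text{for all }\tau<\tau_2. $$
Here $b=0$ unless $m=\tau_*$. Indeed, homogeneous solutions decaying more
slowly are excluded by the definition of $\tau_*$, and those with
$m>\tau_2$ are absorbed in the error.

The error estimate also holds for two derivatives. So (\ref{carl}) with
$\tau=\tau_1$ applies, after a fixed cut-off, to each mode with $b=0$.
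Summing, the part $F^\flat$ of $F$ formed by these modes satisfies
$r^{-1}e^{\tau_1r}F^\flat\in L^2$. Since $\tau_1>\tau_*$, some mode has
$b\neq0$. Therefore $\tau_*=2|\lambda|$ with $\lambda$ as in (d). The
lower bound in (d) follows, since
$K_\nu(\tau_*r)\asymp r^{-1/2}e^{-\tau_*r}$.

For the upper bound, let $F^\sharp$ consist of all modes with $m=\tau_*$,
and put $u(w)=\|F^\sharp\|_{L^2(T_w)}$. Kato's inequality gives, weakly,
$$ (4\partial_w\partial_{\wb}-\tau_*^2)u\geq-Ce^{-\tau_2r}. $$
So $u+C'e^{-\tau_2r}$ is a subsolution for large $r$, if $C'$ is large.
It tends to zero, hence is $O(K_0(\tau_*r))$ by the maximum principle.
The modes of $F-F^\sharp$ all belong to $F^\flat$. Thus the $L^2$ norm of
$F$ on unit balls is $O(r^{-1/2}e^{-\tau_*r})$, and (\ref{int}) gives the
same bound pointwise. This completes the proof of Theorem \ref{decay}.
\pfend

\subsection{The Nahm transform and existence}

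Let $(B,\Phi)$ be a singular Higgs pair on $\dual$ as in \cite{J1}, or
more generally an irreducible wild harmonic bundle as in \cite{M1}. Write
$\Phi=\varphi\,d\xi$, with $\xi$ normalised as in section \ref{spec}.

Its Nahm transform $A$ is an instanton of finite energy on $T\times\cpx$.
The fibre of the underlying holomorphic bundle at $(z,w)$ is the first
hypercohomology of a two-term complex of bundles on $\dual$, twisted by
the flat line bundle indexed by $z$. Away from the punctures this complex
is $\Phi-w\,d\xi$, up to sign conventions which do not affect what
follows. See \cite[\S4]{J1} and \cite[\S1.2]{M1}.

\begin{cor} \label{nahm}
Suppose that the highest order of a pole of an eigenvalue of $\varphi$ is
$p\geq1$. Let $b_i(\xi-P_i)^{-p}$ be the leading terms of all the
eigenvalues with poles of that order, at all punctures $P_i$, counted
with multiplicity. Then
$$ r^{1+1/p}|F_A|\longrightarrow
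   \Big(\frac8p\sum_i|b_i|^{2/p}\Big)^{1/2}. $$
For the Higgs pairs of \cite{J1}, $r^2|F_A|\to4|\epsilon|$.
\end{cor}

\pf For large $w$ the map in the complex is injective with torsion
cokernel, and $E_w$ is the Fourier--Mukai transform of that cokernel. So
the non-constant branches of $\Sigma$ are the solutions of
$\det(\varphi(\xi)-w)=0$. A cycle of $m$ conjugate eigenvalues with
leading term $b(\xi-P)^{-p}$ gives $mp$ branches, each with
$|\xi-P|\sim|b/w|^{1/p}$. Hence $\rho_0=1/p$ and
$\sum_{\rho_j=\rho_0}|a_j|^2=p\sum|b_i|^{2/p}$, and Theorem
\ref{decay}(a) applies. In \cite{J1} we have $p=1$ with two leading
coefficients, which are $\pm\epsilon$ by the residue theorem.
\pfend

For example, take the trivial flat line bundle, and let $\varphi$ be an
elliptic function with a single pole of order $n\geq2$. The transform has
rank $n$ and $|F_A|\sim cr^{-1-1/n}$. For $\varphi=\wp$ we get
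$|F_A|\sim2r^{-3/2}$. In fact the list in Theorem \ref{decay}(a)--(c)
cannot be shortened.

\begin{prop} \label{exist}
Let $n\geq2$. Every fraction $\rho_0\in(0,1]$ with denominator at most
$n$, every partition in (b), and every real $\rho>1$ in (c) occurs for a
finite-energy $SU(n)$ instanton on $T\times\cpx$.
\end{prop}

\pf We use Mochizuki's Kobayashi--Hitchin correspondence \cite{M1} (see
also \cite[Remark 3.7]{M2}). It says that a stable good filtered bundle
of degree zero on $(T\times\proj,T\times\{\infty\})$ is the filtration by
order of growth of some finite-energy instanton.

We need only the following cases of the definitions. Near infinity, the
filtered bundle is a pair $(V,g)$ with orders of growth assigned to a
frame. It is good if $g=O(r^{-1})$ with respect to these orders. It is
also good if it is the direct image of a rank one pair under a cyclic
cover. Adding a constant to all the orders makes the degree zero.
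Stability is tested only on subsheaves of degree zero on the fibres near
infinity. It is therefore automatic when $\Sigma$ is reduced and
irreducible, as observed for rank two in \cite{J2}.

Let $Q$ be an elliptic function on $\dual$ whose only pole is at $0$, of
order $q\geq2$, and let $m\geq1$ be prime to $q$. The curve
$Q(\xi)=w^m$ has a single local branch over $w=\infty$, with
$\xi\sim cw^{-m/q}$, so it is reduced and irreducible. The
Fourier--Mukai transform of its structure sheaf is a bundle of rank $q$
on $T\times\proj$ with this spectral curve. Near infinity, $V$ consists
of the functions on the curve and $g$ is multiplication by $\xi$.

For $m<q\leq n$, the direct image filtration gives $\rho_0=m/q$. The
value $\rho_0=1$ is given by \cite{J1}. In both cases we add a flat
summand to reach rank $n$.

For (b) and (c), take $q=n$ and the frame $v_j=\xi^{j-1}$,
$1\leq j\leq n$. Let the order of growth drop by $\delta_j\geq1$ from
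$v_j$ to $v_{j+1}$. We have $gv_j=v_{j+1}$ for $j<n$, while the
coefficients of $gv_n$ are $O(r^{-m})$. For large $m$, the order $\rho$
of $f=g$ is therefore $\min\delta_j$. When $\rho=1$, the Jordan blocks of
$\phi_0$ are the strings of vectors joined by steps with $\delta_j=1$.
This gives every $\rho>1$ and every partition.

Finally, the components of $\tr F$ are $L^2$ harmonic functions on
$T\times\cpx$, so they vanish. Twisting by a flat line bundle gives an
$SU(n)$ connection.
\pfend

\noindent{\bf Remark 1:} Case (d) occurs on $X_R$ already in rank one.
For $0\neq\gamma\in\lat$, the function
$u=\cos(2\,{\rm Im}(\gamma\zb))K_0(2|\gamma|r)$ is harmonic. The metric
$e^u$ on the trivial line bundle gives an instanton with
$\lambda=\gamma$.


\section{Slow decay and extensibility} \label{slow}

We now drop the assumption of finite energy. Let $\ell$ be the length of
a shortest nonzero vector of $\lat$, and put
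$$ c_{U(n)}=\frac{\ell}{\pi}\sqrt{\frac2n},\qquad
   c_{SU(n)}=\frac{\ell}{\pi}\sqrt{\frac{2n}{\lfloor n^2/4\rfloor}}
   \quad(n\geq2). $$
The next result is modelled on the theorem of Lehto and Virtanen
\cite{LV}, by which the spherical derivative of a meromorphic function
cannot be $o(1/|w|)$ at an essential singularity at infinity.

\begin{thm} \label{gap}
Let $A$ be an instanton on $X_R$ with structure group $G=U(n)$ or
$SU(n)$, and suppose that $K=\limsup_{r\to\infty}r|F_A|$ is finite. Then
there are a partition $n=\sum m_i$ and vectors $\gamma_i\in\lat$, with
$\sum\gamma_i=0$ if $G=SU(n)$, such that $\kappa=\sum|\gamma_i|^2/m_i$
satisfies
$$ \lim_{r\to\infty}\frac1{\log r}\int_{R+1<|w|<r}|F_A|^2
   =\frac{4|T|}{\pi}\,\kappa,\qquad K^2\geq\frac{2\kappa}{\pi^2}. $$
If $\kappa=0$, then $A$ has finite energy on $X_{R+1}$.

In particular, if $K<c_G$, then $A$ has finite energy near infinity and
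$|F_A|=O(r^{-1-1/n})$. The constant $c_G$ is the largest with this
property.
\end{thm}

\pf For large $r$ Proposition \ref{energy} applies. On the cylinder
$Z=\cpx/2\pi i\zed$, with coordinate $\zeta$, it reads
\begin{equation} \label{cyl}
r^2e_A=r^2\sigma+\partial_\zeta\partial_{\bar\zeta}N,\qquad N\to0.
\end{equation}

{\em Limits of the spectral curve.} Take any sequence $t_k\to\infty$, and
translate $\Sigma$ by $-t_k$ to get curves $\Sigma_k$ in $\dual\times Z$.
Since $r^2e_A$ is bounded, (\ref{cyl}) shows that they have locally
uniformly bounded area. By Bishop's theorem \cite{Bi}, a subsequence
converges to an effective analytic cycle $\Sigma_\infty$, both as
currents and locally in the Hausdorff sense.

Restrict the area form of $\dual$ to $\Sigma_\infty$ and push it forward
to $Z$. By (\ref{cyl}), the resulting measure is the weak limit of the
translates of $r^2e_A\,dt\,d\theta$. It therefore has density at most
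$K^2/8$, and in particular no atoms. So $\Sigma_\infty$ contains no fibre
$\dual\times\{\zeta\}$. It is an $n$-sheeted cover of $Z$, and its
branches satisfy
$$ \sum_j|d\xi_j/d\zeta|^2\leq K^2/8. $$

The symmetric functions of the $d\xi_j/d\zeta$ are bounded and
holomorphic outside a discrete subset of $Z\simeq\cpx^*$. They are thus
constant, and each branch is affine in $\zeta$. Repeat the components of
$\Sigma_\infty$ according to multiplicity. A component of degree $m_i$
over $Z$ closes up after $m_i$ turns, so its slope is
$\gamma_i/(2\pi\sqrt{-1}\,m_i)$ with $\gamma_i\in\lat$. For $SU(n)$ the
branches sum to zero, whence $\sum\gamma_i=0$. The limiting density is
the constant $\kappa/4\pi^2$, and so $K^2\geq2\kappa/\pi^2$.

The possible values of $\kappa$ form a discrete set. The integral of
$r^2e_A$ over $[t,t+1]\times S^1$ is a bounded continuous function of
$t$, so its limit points as $t\to\infty$ form an interval. Hence $\kappa$
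does not depend on the sequence. The energy is
$8|T|\iint r^2e_A\,dt\,d\theta$, which gives the stated growth.

{\em The case $\kappa=0$.} Regard $\Sigma$ as a holomorphic map $\Psi$
from a half-cylinder to the compact complex manifold ${\rm Sym}^n\dual$.
As $\Sigma_\infty$ contains no fibre, convergence of the cycles implies
locally uniform convergence of these maps. Every limit is now constant.
So the diameter of $\Psi(\{t\}\times S^1)$ tends to zero.

Let $x$ be one of the constant limits. Take a holomorphic chart centred
at $x$ and containing the closed unit ball. Choose $t_0$ with
$|\Psi|<1/4$ on the circle $t=t_0$. Take it so large that any later
circle mapped into the closed unit ball has image of diameter less than
$1/4$. As long as $\Psi$ stays in that ball, its mean over $\theta$ is
independent of $t$ by Cauchy's theorem, and so $|\Psi|<1/2$. Thus $\Psi$
never leaves the ball.

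By Riemann's theorem, $\Psi$ extends over $w=\infty$. Hence
$\iint r^2\sigma\,dt\,d\theta<\infty$. Test (\ref{cyl}) against a cut-off
function equal to $1$ on $[t_0+1,t_1]$, supported in $[t_0,t_1+1]$, and
with bounded second derivative. Since $N$ is bounded, the energy over
$[t_0+1,t_1]$ is bounded independently of $t_1$. (This last implication
is also in \cite[\S1.1]{M1}.)

{\em The constant.} If $\kappa>0$, then $\kappa\geq\ell^2/n$. For
$SU(n)$ at least two of the $\gamma_i$ are nonzero, say the first two,
and then
$$ \kappa\geq\ell^2\Big(\frac1{m_1}+\frac1{m_2}\Big)
   \geq\frac{n\,\ell^2}{\lfloor n^2/4\rfloor}. $$
So $K<c_G$ forces $\kappa=0$, and Theorem \ref{decay} applies.

Conversely, given $m$ and $\gamma\in\lat$, consider the abelian instanton
$$ d+\xi\,d\zb-\bar\xi\,dz,\qquad \xi=\frac{\gamma\zeta}{2\pi im}. $$
Translating $\zeta$ by $2\pi im$ changes it by a gauge transformation, so
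it descends to the $m$-fold cyclic cover of $X_R$. Its direct image is an
instanton of rank $m$ with $r^2|F|^2\equiv2|\gamma|^2/(\pi^2m)$.

For $U(n)$, take $m=n$ and $|\gamma|=\ell$. For $SU(n)$, take the sum of
the examples given by $(\lfloor n/2\rfloor,\gamma)$ and
$(\lceil n/2\rceil,-\gamma)$ with $|\gamma|=\ell$, and twist by a flat
line bundle to make the determinant trivial. In each case
$r|F|\equiv c_G$, and the energy is infinite.
\pfend

\noindent{\bf Remark 2:} Finite energy implies that $(E,\del_A)$ extends
holomorphically over $T\times\{\infty\}$, by \cite[\S1.1]{M1}. So the
extension conjectured in \cite{J1} for $|F_A|=O(r^{-2})$ exists as soon
as $\limsup r|F_A|<c_G$. It does not exist for the examples with
$r|F|\equiv c_G$. Indeed, for an extended bundle the locus
$\{H^0(E_w\otimes L_{-\xi})\neq0\}$ is analytic across $w=\infty$, which
would make $\sigma$ integrable.

\medskip
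\noindent{\bf Remark 3:} For $SU(2)$ the extremal example is invariant
under a circle in $T$. It is the asymptotic model of a periodic monopole
of charge one; see \cite{CK,Fo} for such monopoles on the whole of
$S^1\times\cpx$.


\section{Conclusion}

Theorems \ref{decay} and \ref{gap} give the order of the curvature of
every doubly-periodic instanton with $\limsup r|F_A|<c_G$. This class
turns out to consist exactly of the instantons of finite energy. For the
Nahm transform, the highest pole order $p\geq1$ of the eigenvalues of the
Higgs field fixes the exponent, and their leading coefficients fix the
constant.

The following points are not settled here.
\begin{itemize}
\item In Theorem \ref{decay}(d) we determine only the maximum of $|F_A|$
over $|w|=r$, up to constants. What is the angular profile, and which
$\lambda$ occur for instantons on the whole of $T\times\cpx$?
\item Our examples showing that $c_G$ is optimal are defined on $X_R$. Is
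$c_{SU(n)}$ attained on the whole of $T\times\cpx$ for every $n$?
\item When $\kappa>0$ in Theorem \ref{gap}, must $r|F_A|$ converge?
\end{itemize}


\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, Vector bundles over an elliptic curve,
Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem{BJ} O. Biquard and M. Jardim, Asymptotic behaviour and the
moduli space of doubly-periodic instantons, J. Eur. Math. Soc. 3 (2001),
335--375.

\bibitem{Bi} E. Bishop, Conditions for the analyticity of certain sets,
Michigan Math. J. 11 (1964), 289--304.

\bibitem{BC} R. Bott and S. S. Chern, Hermitian vector bundles and the
equidistribution of the zeroes of their holomorphic sections, Acta Math.
114 (1965), 71--112.

\bibitem{CK} S. Cherkis and A. Kapustin, Nahm transform for periodic
monopoles and $N=2$ super Yang--Mills theory, Comm. Math. Phys. 218
(2001), 333--371.

\bibitem{D} S. K. Donaldson, Anti self-dual Yang--Mills connections over
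complex algebraic surfaces and stable vector bundles, Proc. London Math.
Soc. 50 (1985), 1--26.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, {\em The geometry of
four-manifolds}, Oxford University Press, 1990.

\bibitem{Fo} L. Foscolo, A gluing construction for periodic monopoles,
arXiv:1411.6951.

\bibitem{FH} R. Froese and I. Herbst, Exponential bounds and absence of
positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math.
Phys. 87 (1982), 429--447.

\bibitem{FFO} O. Fujino, T. Fujisawa and T. Ono, Notes on acceptable
bundles I, arXiv:2511.00760.

\bibitem{J1} M. Jardim, Construction of doubly-periodic instantons,
Comm. Math. Phys. 216 (2001), 1--15; arXiv:math/9909069.

\bibitem{J2} M. Jardim, Classification and existence of doubly-periodic
instantons, arXiv:math/0108004.

\bibitem{LV} O. Lehto and K. I. Virtanen, On the behaviour of meromorphic
functions in the neighbourhood of an isolated singularity, Ann. Acad.
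Sci. Fenn. Ser. A I 240 (1957).

\bibitem{M1} T. Mochizuki, Asymptotic behaviour and the Nahm transform of
doubly periodic instantons with square integrable curvature, Geom. Topol.
18 (2014), 2823--2949; arXiv:1303.2394.

\bibitem{M2} T. Mochizuki, Kobayashi--Hitchin correspondence for
analytically stable bundles, arXiv:1712.08978.

\bibitem{Ni} T. Nishinou, Convergence of Hermitian-Yang-Mills connections
on K\"ahler surfaces and mirror symmetry, arXiv:math/0301324.

\bibitem{S1} C. T. Simpson, Constructing variations of Hodge structure
using Yang--Mills theory and applications to uniformization, J. Amer.
Math. Soc. 1 (1988), 867--918.

\bibitem{S2} C. T. Simpson, Harmonic bundles on noncompact curves,
J. Amer. Math. Soc. 3 (1990), 713--770.

\end{thebibliography}

\end{document}
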